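\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\qed{\hfill $\Box$\medskip}
\def\IR{{\bf R}}
\def\IC{{\bf C}}
\def\IZ{{\bf Z}}
\def\bA{{\bf A}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\bp{{\bf p}}
\def\bzero{{\bf 0}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cT{{\cal T}}
\def\cY{{\cal Y}}
\def\SH{{{\cal S}(\cH)}}
\def\conv{{\bf conv}\,}
\def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\eps{\varepsilon}

\begin{document}

\title{Dimension thresholds for star-shapedness of\\ joint higher rank numerical ranges}
\author{Claude}
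\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\large{\bf Abstract}}

The quantum error correcting codes of a channel are described by a joint higher
rank numerical range. Let $s(m,k)$ be the least dimension from which on the joint
rank $k$-numerical range of any $m$ self-adjoint operators is star-shaped.
It is shown that $s(m,k)=(k-\frac12)m^2+O(km)$, with an absolute implied constant.
For the classical joint numerical range the threshold is found exactly:
$s(m,1)=(m+1)(\lfloor m/2\rfloor-1)+1$ for all $m\ge5$.
The star centers are obtained from eigenvalue inequalities alone.
The same method lowers the dimension known to guarantee a code of dimension
$k\ge 3$ when $m\ge4$.

\medskip
{\bf AMS Subject Classification} 47A12, 15A60, 52A30, 81P68.

{\bf Keywords} Quantum error correction, joint higher rank numerical range,
joint numerical range, star-shaped set, star center.

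\section{Introduction}

The noise acting on an $n$-level quantum system is modelled by a channel
$X\mapsto\sum_{j=1}^rT_jXT_j^*$ on $M_n$, where $\sum_j T_j^*T_j=I_n$.
Knill and Laflamme \cite{KL} showed that the states supported on a subspace can be
recovered exactly when every $T_i^*T_j$ compresses to a scalar on that subspace.
Taking real and imaginary parts leads to the following notion.
Let $\SH$ be the set of bounded self-adjoint operators on a complex Hilbert space $\cH$.
The {\it joint rank $k$-numerical range} of $\bA=(A_1,\dots,A_m)\in\SH^m$ is
$$\Lambda_k(\bA)=\{\ba\in\IR^m:\ X^*A_jX=a_jI_k\ (1\le j\le m)
\hbox{ for some isometry } X:\IC^k\to\cH\}.$$
For $k=1$ this is the {\it joint numerical range} $W(\bA)$.
These sets need not be convex. A point $\ba$ of a set is a {\it star center} if the
set contains the segment from $\ba$ to each of its points, and a set having a star
center is {\it star-shaped}. In particular, a star-shaped set is non-empty.
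Denote by $s(m,k)$ the least positive integer $N$ such that $\Lambda_k(\bA)$ is
star-shaped for every $\bA\in\SH^m$ whenever $\dim\cH\ge N$.

Li and Poon \cite[Theorems 3.1 and 3.6]{LP} proved that the points of
$\conv\Lambda_{\hat k}(\bA)$ are star centers of $\Lambda_k(\bA)$ if $\hat k\ge(m+2)k$,
or if $k=1$ and $\hat k>(m+1)/2$. To make $\Lambda_{\hat k}(\bA)$ non-empty they
used an argument of Knill, Laflamme and Viola \cite{KLV}, and obtained
$$s(m,k)\le((m+2)k-1)(m+1)^2,\qquad s(m,1)\le\lfloor (m+1)/2\rfloor(m+1)^2 .$$
The first bound was carried over to matricial ranges in \cite{LLPS}.

There has been recent progress on non-emptiness.
If $A_1,\dots,A_m$ and $I-\sum_j A_j$ are projections of rank $k-1$, then
$\Lambda_k(\bA)=\emptyset$. Weaver \cite{We} conjectured that this example is extremal,
that is, $\Lambda_k(\bA)\ne\emptyset$ whenever $\dim\cH>(m+1)(k-1)$.
This holds for $m\le2$ by \cite{LPS}, and Liu \cite{Liu} proved it for $k=2$.
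For all $k\ge2$, Zhang \cite{Z} showed that $\dim\cH\ge(m+1)k-1$ suffices;
we quote this result from \cite{Liu}. Inserted into the theorems of Li and Poon, it gives
$$s(m,k)\le(m+1)(m+2)k-1,\qquad s(m,1)\le (m+1)(\lfloor(m+1)/2\rfloor+1)-1.$$
The earlier lower bounds known to us are linear in $m$. They come from the above
example and from \cite[Proposition 3.5]{LP}.

In this paper we find the leading term of $s(m,k)$ for every $k$, and its exact value
for $k=1$. Our main result, Theorem \ref{main}, states that for $m\ge6$,
\begin{equation}\label{bounds}
(m+1)\big(k(m-3)-\lceil m/2\rceil+2\big)\ <\ s(m,k)\ \le\
(m+1)\big(km-\lfloor m/2\rfloor-1\big)+1,
\end{equation}
so that $s(m,k)=(k-\frac12)m^2+O(km)$, and that for $m\ge5$,
\begin{equation}\label{exact}
s(m,1)=(m+1)\big(\lfloor m/2\rfloor-1\big)+1 .
\end{equation}
Thus star-shapedness needs a dimension quadratic in $m$, although non-emptiness
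needs only a linear one. We do not determine the lower order term of $s(m,k)$ for
$k\ge2$, and we do not settle Weaver's conjecture.

The plan is as follows. Section 2 contains a variational tool, and uses it to show that
$\Lambda_k(\bA)\ne\emptyset$ when $\dim\cH>(m+1)k-\sqrt{m+1}$.
In Section 3 we lower $\hat k$ to $km-\lfloor m/2\rfloor$, and replace
$\conv\Lambda_{\hat k}(\bA)$ by a larger set defined by eigenvalues.
In Section 4 we construct ranges that are not star-shaped, and prove
(\ref{bounds}) and (\ref{exact}).

Throughout, $m,k\ge1$, $A_0=I$ and $\bc\cdot\bA=\sum_{j=1}^mc_jA_j$. We write $H_k$
for the space of $k\times k$ Hermitian matrices, and $\|\cdot\|$ for the Euclidean
(Frobenius) norm of a vector, a matrix or a tuple of matrices.

\section{Basic properties and non-emptiness of $\Lambda_k(\bA)$}

In this section $\cH=\IC^n$, unless stated otherwise. Let
$\lambda_1(B)\ge\dots\ge\lambda_n(B)$ be the eigenvalues of $B\in H_n$.
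For $1\le r\le n$, consider the convex set
$$\Omega_r(\bA)=\{\ba\in\IR^m:\ \bc\cdot\ba\le\lambda_r(\bc\cdot\bA)
\hbox{ for all }\bc\in\IR^m\},$$
which appears in \cite[Section 4]{LP}, and in \cite{LS} for $m=2$.
By the min-max principle, $\bzero\in\Omega_r(\bA)$ if and only if each $\bc\cdot\bA$ is
positive semidefinite on some $r$-dimensional subspace. One may equally say
negative semidefinite. Replacing each $A_j$ by $A_j-a_jI$ translates both
$\Lambda_k(\bA)$ and $\Omega_r(\bA)$ by $-\ba$. Part (b) below is the argument of \cite{LPS}.

\begin{proposition}\label{helly}
{\rm (a)} We have $\conv\Lambda_r(\bA)\subseteq\Omega_r(\bA)$. If $\bA_\cF$ is the
compression of $\bA$ to a subspace $\cF$ with $\dim\cF\ge r$, then
$\Omega_r(\bA_\cF)\subseteq\Omega_r(\bA)$.

{\rm (b)} If $n\ge(m+1)(r-1)+1$, then $\Omega_r(\bA)\ne\emptyset$.
\end{proposition}

\noindent{\it Proof.} Part (a) follows from the min-max principle.
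For each $\bc$, we have $\bc\cdot\bA\le\lambda_r(\bc\cdot\bA)I$ on a subspace of
codimension $r-1$. Under the hypothesis of (b), any $m+1$ of these subspaces share a unit
vector. So any $m+1$ of the half spaces defining $\Omega_r(\bA)$ have a common point in the
compact convex set $\conv W(\bA)$. Helly's theorem gives (b). \qed

For an arbitrary $n\times k$ matrix $X$, put
$$\Phi(X)=(X^*A_0X,X^*A_1X,\dots,X^*A_mX)\in H_k^{m+1}.$$
Since the first entry is $X^*X$, the function $\|\Phi(X)-Y\|$ attains its minimum for
every $Y\in H_k^{m+1}$. Minimizing a squared defect and adding up second variations is the
method of \cite{Z,Liu}. We use it in the following form.

\begin{proposition}\label{var}
Suppose $X$ minimizes $\|\Phi(X)-Y\|$, and let $Z=(Z_0,\dots,Z_m)=\Phi(X)-Y$.

{\rm (a)} $\sum_{j=0}^mA_jXZ_j=0$.

{\rm (b)} If $H$ is $n\times k$ and $X^*A_jH$ is skew-Hermitian for $j=0,\dots,m$, then
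$\sum_{j=0}^m\tr(Z_jH^*A_jH)\ge0$.
\end{proposition}

\noindent{\it Proof.} The derivative of $\|\Phi(X+tH)-Y\|^2$ at $t=0$ is
$4\,\re\tr(H^*\sum_jA_jXZ_j)$, which gives (a). For $H$ as in (b) and real $t$, we have
$\Phi(X+tH)=\Phi(X)+t^2\Phi(H)$. The coefficient of $t^2$ in $\|Z+t^2\Phi(H)\|^2$
must be non-negative. \qed

\begin{theorem}\label{nonempty}
Let $\bA\in\SH^m$ and $d=m+1$. Put $\kappa=\sqrt d$ if $d\le k^2$, and
$\kappa=(d+k^2)/(2k)$ if $d> k^2$. If $\dim\cH>dk-\kappa$, then $\Lambda_k(\bA)\ne\emptyset$.
\end{theorem}

Note that $\kappa\ge\sqrt d$. So the theorem improves the bound $dk-1$ of \cite{Z} for all
$m\ge4$. For $k=2$, the result of \cite{Liu} is stronger. In particular, a channel on
$M_n$ with $r$ error operators has a code of dimension $k$ if $n>r^2k-r$.

\medskip
\noindent{\it Proof.} After a compression, we may assume that $\dim\cH=n$ is finite.
Minimize $\|\Phi(X)-Y\|$ over all $X$ and all $Y=(I_k,p_1I_k,\dots,p_mI_k)$ with
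$\bp\in\IR^m$. The minimum is attained. Suppose that $Z=\Phi(X)-Y\ne0$ there.
The choice of $\bp$ gives $\tr Z_j=0$ for $j\ge1$. Multiplying the identity in
Proposition \ref{var} (a) by $X^*$ and taking the trace, we get $\tr Z_0=-\|Z\|^2<0$.

Define $\Gamma:\IC^n\to(\IC^k)^d$ by $\Gamma v=(X^*A_jv)_{j=0}^m$.
If $\Gamma v=0$, apply Proposition \ref{var} (b) to $H=v\xi^*$ and sum over an orthonormal
basis of vectors $\xi$. This gives $(\tr Z_0)\|v\|^2\ge0$, so $v=0$.
Hence the orthogonal complement $\cN$ of the range of $\Gamma$ has dimension
$\ell=dk-n<\kappa$.

Let $\cE\subseteq\IC^k$ be the sum of the ranges of $Z_0,\dots,Z_m$. Let $r\ge1$ be its
dimension, and $P$ the orthogonal projection onto it. By Proposition \ref{var} (a),
$\cN$ contains the $r$-dimensional space $\cN_0=\{(Z_j\xi)_{j=0}^m:\xi\in\cE\}$.
Thus $r\le\min\{k,\ell\}$. We look for a nonzero $w\in\IR^d$ such that
$$(w_j\xi)_{j=0}^m\perp\cN\qquad\hbox{for all }\xi\in\cE.$$
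Orthogonality to $\cN_0$ means that $\sum_jw_jZ_j=0$, which amounts to $r^2$ real
linear equations. Orthogonality to $\cN\ominus\cN_0$ amounts to $2r(\ell-r)$ more.
The total $2r\ell-r^2$ is at most $\ell^2$, and is at most $2k\ell-k^2$ if $\ell\ge k$.
Since $\ell<\kappa$, it is less than $d$, and $w$ exists.

Therefore there is an $n\times k$ matrix $V=VP\ne0$ with $X^*A_jV=w_jP$ for all $j$.
If $S=PSP$ is Hermitian, Proposition \ref{var} (b) applies to $H=iVS$.
Let $S$ run over an orthonormal basis of the real space of such matrices.
Since $\sum_SSZ_jS=(\tr Z_j)P$, summation yields
$$0\le\sum_{j=0}^m(\tr Z_j)\,\tr(V^*A_jV)=(\tr Z_0)\|V\|^2<0 .$$
This contradiction shows that $Z=0$, and so $\bp\in\Lambda_k(\bA)$. \qed

\section{Star centers of $\Lambda_k(\bA)$}

\begin{theorem}\label{center}
Let $\bA\in\SH^m$ and $\hat k=km-\lfloor m/2\rfloor$, where $\hat k\le\dim\cH<\infty$.
Then every point of $\Omega_{\hat k}(\bA)$ belongs to $\Lambda_k(\bA)$ and is a star
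center of it.
\end{theorem}

The proofs in \cite{LP,LLPS} join a given code to a second code that has no cross terms
with it. We use no second code. Instead, we show that the distance to the range of $\Phi$
cannot grow along a ray, as in Bony's invariance principle \cite{Bo}.
The variations needed are cut out by $(2k-1)m-1$ real conditions, and this is the source
of the constant $k-\frac12$.

\medskip
\noindent{\it Proof.} We may assume that the given point is $\bzero$.
Suppose first that $\Lambda_k(\bA)$ contains a point $\bb$. For $t\ge0$, put
$$Y(t)=((1+t)I_k,\,b_1I_k,\dots,b_mI_k),\qquad g(t)=\min_X\|\Phi(X)-Y(t)\|^2 .$$
Then $g(0)=0$, and $g(t)=0$ means that $\bb/(1+t)\in\Lambda_k(\bA)$.
As $\Lambda_k(\bA)$ is closed, it suffices to prove that $g$ vanishes identically.

\medskip\noindent
{\bf Step 1.} {\it Suppose $g=g(t)\le1/4$. Let $X$ be a minimizer and $Z=\Phi(X)-Y(t)$.
Then $\la Z_0\xi,\xi\ra\ge-4g$ for every unit vector $\xi\in\IC^k$.}

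\medskip
Put $z_j=\la Z_j\xi,\xi\ra$ and $B=\sum_{j=0}^mz_jA_j$. We may assume that $z_0<0$.
Consider the real subspace
$$\cK=\{v\in\cH:\ X^*A_jv\in i\IR\xi\ \hbox{ for }j=0,\dots,m\}.$$
Proposition \ref{var} (b), with $H=v\xi^*$, gives
\begin{equation}\label{pos}
\la Bv,v\ra\ge0\qquad(v\in\cK).
\end{equation}
The space $\cK$ is the kernel of a real linear map $\cH\to(\IC^k/i\IR\xi)^{m+1}$.
The functional $(u_j)\mapsto\re\sum_j\la u_j,Z_j\xi\ra$ is well defined on the target
because each $z_j$ is real. It is nonzero because $z_0\ne0$, and it vanishes on the image
by Proposition \ref{var} (a). Hence
\begin{equation}\label{codim}
{\rm codim}_{\IR}\,\cK\le(2k-1)(m+1)-1 .
\end{equation}

Next we enlarge $\cK$ by vectors from the range of $X$. Let $v\in\cK$, and write
$X^*A_jv=iw_j\xi$ with $w_j$ real. Since $\sum_jZ_jX^*A_j=0$, we have
$\sum_jw_jZ_j\xi=0$, and so $\sum_jw_jz_j=0$. Thus
\begin{equation}\label{orth}
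X^*Bv=0\qquad(v\in\cK).
\end{equation}
Write $Y(t)=(p_0I_k,\dots,p_mI_k)$. Multiplying the identity in Proposition \ref{var} (a)
by $X^*$ gives $\sum_j(Z_j+p_jI_k)Z_j=0$, so $\sum_jp_jz_j=-\sum_j\|Z_j\xi\|^2$. Therefore
\begin{equation}\label{small}
X^*BX=\sum_{j=0}^mz_jZ_j-\sum_{j=0}^m\|Z_j\xi\|^2I_k\ \ge\ -2gI_k .
\end{equation}
Also $X^*X=(1+t)I_k+Z_0\ge\frac12I_k$.

Let $\cM=\{\eta\in\IC^k:\la\eta,\xi\ra\in\IR\}$, a real space of dimension $2k-1$.
For $v\in\cK$ and $\eta\in\cM$, we have $\re\la v,X\eta\ra=\re\la X^*v,\eta\ra=0$. Hence
$$\|v+X\eta\|^2\ge\|v\|^2+\tfrac12\|\eta\|^2 .$$
In particular the sum $\cK+X\cM$ is direct and $X$ is injective on $\cM$.
By (\ref{codim}), this sum has real codimension at most $(2k-1)m-1$.
By (\ref{pos}), (\ref{orth}) and (\ref{small}), each of its vectors $u=v+X\eta$ satisfies
$$\la Bu,u\ra\ge-2g\|\eta\|^2\ge-4g\|u\|^2 .$$
On the other hand, $\bzero\in\Omega_{\hat k}(\bA)$ implies that $B\le z_0I$ on a subspace
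of real dimension $2\hat k\ge(2k-1)m$. The two subspaces share a nonzero vector,
and so $z_0\ge-4g$.

\medskip\noindent
{\bf Step 2.} If $g(t)\le1/4$ and $h>0$, then Step 1 gives $\tr Z_0\ge-4kg(t)$, and
$$g(t+h)\le\|\Phi(X)-Y(t+h)\|^2=g(t)-2h\,\tr Z_0+kh^2\le(1+8kh)g(t)+kh^2 .$$
Fix $T>0$. Let $h=T/N$, where $N$ is an integer so large that $he^{8kT}\le2$. By induction,
$$g(lh)\le\frac h8\big((1+8kh)^l-1\big)\le\frac h8e^{8kT}\le\frac14
\qquad(l=0,\dots,N).$$
Letting $N\to\infty$ gives $g(T)=0$. This proves the theorem when
$\Lambda_k(\bA)\ne\emptyset$, and in particular when $k=1$.

\medskip\noindent
{\bf Step 3.} It remains to show that $\bzero\in\Lambda_k(\bA)$ for $k>1$. By induction,
there is a $(k-1)$-dimensional subspace $\cY$ on which every $A_j$ compresses to zero.
Then $\cT=(A_1\cY+\dots+A_m\cY)^\perp$ contains $\cY$. Put $\cF=\cT\ominus\cY$.

Let $\bc\ne\bzero$, and let $B=\bc\cdot\bA$ be positive semidefinite on a
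$\hat k$-dimensional subspace $\cN$. Put $e=\dim(\cN\cap\cY)$. For $y\in\cN\cap\cY$ we have
$\la By,y\ra=0$, and hence $By\perp\cN$. Extending $\bc$ to a basis of $\IR^m$, we see that
$\cN\cap\cT$ has codimension at most $m(k-1)-e$ in $\cN$. Its orthogonal projection into
$\cF$ therefore has dimension at least $\hat k-m(k-1)=\lceil m/2\rceil$.
Since $B\cY\perp\cT$, the operator $B$ is positive semidefinite on this projection.

Thus $\bzero\in\Omega_{\lceil m/2\rceil}(\bA_\cF)$. By the case $k=1$, there is a unit
vector $x\in\cF$ with $\la A_jx,x\ra=0$ for $j=1,\dots,m$. Every $A_j$ now compresses to
zero on $\cY\oplus\IC x$. \qed

\begin{corollary}\label{upper}
Let $\bA\in\SH^m$, where $\cH$ has any dimension, and let $\hat k=km-\lfloor m/2\rfloor$.
Every point of $\conv\Lambda_{\hat k}(\bA)$ is a star center of $\Lambda_k(\bA)$. If
$$\dim\cH\ge(m+1)(\hat k-1)+1,$$
then $\Lambda_k(\bA)$ and its closure are star-shaped.
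\end{corollary}

\noindent{\it Proof.} Suppose $\ba\in\Omega_{\hat k}(\bA_\cF)$ for a finite dimensional
subspace $\cF$. Given $\bb\in\Lambda_k(\bA)$, enlarge $\cF$ so that
$\bb\in\Lambda_k(\bA_\cF)$. By Proposition \ref{helly} (a) and Theorem \ref{center}, the
segment from $\ba$ to $\bb$ lies in $\Lambda_k(\bA)$. So $\ba$ is a star center of
$\Lambda_k(\bA)$, and hence of its closure. Both assertions now follow from
Proposition \ref{helly}. \qed

\begin{remark} \rm
The joint $(p,q)$-matricial range of \cite{LLPS} consists of the tuples
$(B_1,\dots,B_m)\in H_q^m$ such that $(I_p\otimes B_1,\dots,I_p\otimes B_m)$ is a
compression of $\bA$. Put $k=pq$ and $r=k(m+1)-\lfloor(m+1)/2\rfloor$, and suppose
$\bzero\in\Omega_r(\bA)$. Replace $b_jI_k$ by $I_p\otimes B_j$ in $Y(t)$. Then (\ref{pos})
and (\ref{codim}) still hold, and they already rule out $z_0<0$. By Step 2, the zero tuple
is a star center. So this range is star-shaped when $\dim\cH\ge(m+1)(r-1)+1$.
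The bound in \cite[Section 2]{LLPS} is $((m+2)k-1)(m+1)^2$.
\end{remark}

For $k=1$, Theorem \ref{center} has $\hat k=\lceil m/2\rceil$. When $m$ is odd, this can be
lowered by one. The case $m=3$ of the next result is the convexity theorem of Au-Yeung and
Poon \cite{AP}. The proof uses Agrachev's device of projecting an incidence set in two
ways; see \cite{AL}.

\begin{theorem}\label{odd}
Let $m=2\nu+1\ge3$ and $\bA\in\SH^m$, where $m\le\dim\cH=n<\infty$.
Then every point of $\Omega_\nu(\bA)$ is a star center of $W(\bA)$.
\end{theorem}

\noindent{\it Proof.} Let $\ba\in\Omega_\nu(\bA)$ and $\bb\in W(\bA)$. Suppose some point
of the segment joining them is not in $W(\bA)$. After a translation and an orthogonal
change of coordinates, we may assume that this point is $\bzero$, and that
$\ba=-\alpha e_m$ and $\bb=\beta e_m$ with $\alpha\ge0$ and $\beta>0$.
Let $S$ be the unit sphere of $\cH$. For $x\in S$, put
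$q(x)=(\la A_jx,x\ra)_{j=1}^m$, which is nonzero. Define
$$D=\{\bc\in\IR^m:\|\bc\|=1,\ c_m\le0\},\qquad
E=\{(\bc,x)\in D\times S:\ \bc\cdot q(x)\ge0\}.$$
We compute the \v Cech cohomology group $\check H^{2\nu-1}(E;\IZ)$ in two ways.
Recall that a map $f:E\to T$ of compact Hausdorff spaces has a Leray spectral sequence
$H^p(T;R^lf_*\IZ)\Rightarrow\check H^{p+l}(E;\IZ)$, and that the stalks of $R^lf_*\IZ$
are the cohomology groups of the fibers \cite[Chapter IV]{Br}.

First let $f:E\to D$ be the projection. Let $\iota(\bc)$ be the number of non-negative
eigenvalues of $\bc\cdot\bA$. On $D$ we have
$\lambda_\nu(\bc\cdot\bA)\ge\bc\cdot\ba\ge0$, so $\iota(\bc)\ge\nu$.
Shrinking the component of $x$ in the negative spectral subspace, and normalizing,
deforms the fiber over $\bc$ onto a sphere of dimension $2\iota(\bc)-1$.
Hence $R^0f_*\IZ=\IZ$, and $R^lf_*\IZ=0$ for $0<l<2\nu-1$.

The sheaf $R^{2\nu-1}f_*\IZ$ has zero stalks outside the relatively open set
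$O=\{\bc\in D:\lambda_{\nu+1}(\bc\cdot\bA)<0\}$. It is locally constant on $O$, because
there the spectral subspaces and the deformation depend continuously on $\bc$.
So the support of a global section is closed, open, and contained in $O$.
If $c_m=0$, then both $\pm\bc$ lie in $D$ and $\iota(\bc)+\iota(-\bc)\ge n>2\nu$.
Thus $O\ne D$, and every global section is zero. Since $D$ is contractible, we conclude
that $\check H^{2\nu-1}(E;\IZ)=0$.

Now let $f:E\to S$ be the other projection. The set
$S_+=\{x\in S:q(x)\in(0,\infty)e_m\}$ is closed since $q$ does not vanish, and it is
non-empty since $\bb\in W(\bA)$. The fiber over a point outside $S_+$ is a hemisphere or
a lune, and so is contractible. Moreover $f^{-1}(S_+)=\partial D\times S_+$, where
$\partial D$ is a sphere of dimension $2\nu-1\ge1$. So the spectral sequence has only the
rows $l=0$ and $l=2\nu-1$, and it gives an exact sequence
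$$\check H^{2\nu-1}(E;\IZ)\longrightarrow\check H^0(S_+;\IZ)\longrightarrow H^{2\nu}(S;\IZ).$$
The middle group is nonzero, and the last one is zero because $0<2\nu<2n-1$.
Hence $\check H^{2\nu-1}(E;\IZ)\ne0$, a contradiction. \qed

\section{Sharpness of the dimension bounds}

\begin{theorem}\label{main}
The upper bound in {\rm(\ref{bounds})} holds for all $m,k\ge1$, and the lower bound holds
for all $m\ge6$ and $k\ge1$. Formula {\rm(\ref{exact})} holds for all $m\ge5$.
\end{theorem}

The examples are perturbations of $m+1$ projections with sum $I$, whose joint numerical
range is a simplex. At each vertex, the perturbation forces one barycentric coordinate of
any star center to be small. This will happen for all $m+1$ coordinates, which is
impossible as their sum is $1$. We need two preliminary results.

\begin{proposition}\label{tangent}
Let $C_0,\dots,C_m\in H_n$, and fix an index $j$. Let $U$ be an $n\times k$ isometry such
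that $C_jU=U$ and $U^*C_sU=0$ for $s\ne j$. Assume that $I-C_j$ is positive definite on the
orthogonal complement of the range of $U$. If $(a_0,\dots,a_m)$ is a star center of
$\Lambda_k(C_0,\dots,C_m)$, then there is an $n\times k$ matrix $H$ with $U^*H=0$ such that

{\rm (a)} $U^*C_sH$ is skew-Hermitian for every $s$;

{\rm (b)} $H^*(I-C_j)H=(1-a_j)I_k$;

{\rm (c)} $H^*C_sH=a_sI_k$ for every $s$ with $C_sU=0$.
\end{proposition}

\noindent{\it Proof.} For $0<t\le1$, there is an isometry $X_t$ with
$X_t^*C_sX_t=((1-t)\delta_{sj}+ta_s)I_k$ for all $s$. Multiplying $X_t$ on the right by a
unitary matrix, we can write $X_t=UP_t+\sqrt t\,H_t$ with $P_t\ge0$ and $U^*H_t=0$.
Then $H_t$ satisfies (b) and (c). By (b), $H_t$ is bounded as $t\to0$.
Hence $P_t=(I_k-tH_t^*H_t)^{1/2}=I_k+O(t)$, and
$$X_t^*C_sX_t=\delta_{sj}I_k+\sqrt t\,(U^*C_sH_t+H_t^*C_sU)+O(t).$$
The left side is $\delta_{sj}I_k+O(t)$. So any limit point $H$ of $H_t$ as $t\to0$
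also satisfies (a). \qed

\begin{proposition}\label{gadget}
Let $p\ge2$ and $\rho=(k-1)p+\lfloor p/2\rfloor$. There are $k\times\rho$ matrices
$T_1,\dots,T_p$ with the following property. If $K$ is $\rho\times k$, $K^*K=\tau I_k$,
and every $T_lK$ is skew-Hermitian, then $\tau=0$.
\end{proposition}

\noindent{\it Proof.} Write a vector of $\IC^\rho$ as $(f,g_1,\dots,g_p)$, where
$f\in\IC^{\lfloor p/2\rfloor}$ and $g_l\in\IC^{k-1}$. Let $\theta=1/(2\sqrt k)$.
For $1\le s\le\lfloor p/2\rfloor$, let $T_{2s-1}$ and $T_{2s}$ send this vector to
$$(\theta f_s,\ g_{2s-1})\qquad\hbox{and}\qquad(i\theta f_s,\ g_{2s}),$$
respectively. If $p$ is odd, let $T_p$ send it to $(0,g_p)$.

Let $F$ consist of the first $\lfloor p/2\rfloor$ rows of $K$. The $(1,1)$ entries of
$T_{2s-1}K$ and $T_{2s}K$ are purely imaginary, so the first column of $F$ is zero.
The first column of each $T_lK$ has the same norm as its first row. Summing over $l$ gives
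$$\tau=\|Ke_1\|^2=2\theta^2\|F\|^2\le2\theta^2k\tau=\tau/2 .$$
Hence $\tau=0$. \qed

\begin{example}\label{ex} \rm
Let $m\ge6$, and take $p=m-4$ in Proposition \ref{gadget}. Relabel its matrices as $T_l$,
where $l\in\{2,\dots,m-1\}\setminus\{3,5\}$. Read the indices $j,s$ modulo $m+1$, and let
$$\cH=\bigoplus_{j=0}^m(\IC^k\oplus\IC^\rho),\qquad
\dim\cH=(m+1)\big(k(m-3)-\lceil m/2\rceil+2\big).$$
Let $U_j:\IC^k\to\cH$ and $R_j:\IC^\rho\to\cH$ be the inclusions into the $j$th summand,
and put $Q_j=R_jR_j^*$. For $0<\eps<1/2$ and $2\le l\le m-1$, define
$$L_{j,3}=\eps U_{j+1}^*,\qquad L_{j,5}=i\eps U_{j+1}^*,\qquad
L_{j,l}=T_lR_{j+1}^*\quad(l\ne3,5).$$
Finally, set
$$D_s=U_sU_s^*+(1-\eps)Q_s+\eps Q_{s+1},\qquad
G_s=\sum_{l=2}^{m-1}\big(U_{s-l}L_{s-l,l}+L_{s-l,l}^*U_{s-l}^*\big),$$
$$C_s=D_s+\eps^2(G_s-G_{s-1}).$$
Then, for all sufficiently small $\eps$, the set $\Lambda_k(C_1,\dots,C_m)$ is non-empty
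but not star-shaped.
\end{example}

To see this, note that $\sum_{s=0}^mC_s=I$. So the set is affinely isomorphic to
$\Lambda_k(C_0,\dots,C_m)$, whose points have coordinate sum $1$. From the definitions,
\begin{equation}\label{rows}
U_j^*G_{j+l}=
\begin{cases}
0& \hbox{if } l=-1,0,1,\\
L_{j,l}+\gamma_l\,\eps\,U_{j-1}^*& \hbox{if } l=2,\dots,m-1,
\end{cases}
\end{equation}
where $\gamma_2=1$, $\gamma_4=-i$, and all other $\gamma_l$ are zero. It follows that
$$C_jU_j=U_j,\qquad C_{j+1}U_j=0,\qquad U_j^*C_sU_j=0\quad(s\ne j).$$
In particular the range is non-empty. We have $I-D_j\ge\eps(I-U_jU_j^*)$. The operator
$G_j-G_{j-1}$ annihilates $U_j$ and is bounded independently of $\eps$. So, for small $\eps$,
\begin{equation}\label{expose}
I-C_j\ge\tfrac12(I-D_j).
\end{equation}

Suppose there is a star center $\ba(\eps)$ for a sequence of values $\eps\to0$.
These points are bounded, so we may assume that they converge to a point $\ba$ with
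$\sum_s a_s=1$. Fix $j$, and let $H=H(\eps)$ be given by Proposition \ref{tangent} with
$U=U_j$. Part (b) of that proposition and (\ref{expose}) show that $H^*(I-D_j)H$ is bounded.
As $U_j^*H=0$, this means that
\begin{equation}\label{size}
\|(I-Q_j)H\|=O(1),\qquad \eps\|H\|^2=O(1).
\end{equation}
By part (a), every $U_j^*(G_s-G_{s-1})H$ is skew-Hermitian. Since $U_j^*G_j=0$, every
$U_j^*G_sH$ is skew-Hermitian. Taking $l=3$ and $l=5$ in (\ref{rows}), we see that both
$U_{j+1}^*H$ and $iU_{j+1}^*H$ are skew-Hermitian. Hence $U_{j+1}^*H=0$.

Put $K=R_{j+1}^*H$, which is bounded by (\ref{size}). The other values of $l$ in
(\ref{rows}) show that each $T_lK$ is skew-Hermitian up to an error $O(\eps)$.
By part (c) and (\ref{size}),
$$a_{j+1}(\eps)I_k=H^*C_{j+1}H=(1-\eps)K^*K+\eps H^*Q_{j+2}H+O(\eps^2\|H\|^2)=K^*K+O(\eps).$$
Proposition \ref{gadget}, applied to a limit point of $K$, gives $a_{j+1}=0$.
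This holds for every $j$, contradicting $\sum_s a_s=1$. \qed

\begin{example}\label{ex5} \rm
Let $m=5$, $k=1$ and $\cH=\IC^6$, with basis $e_0,\dots,e_5$ and indices modulo $6$.
For $j=0,2,4$, put
$$G_{j+2}=e_je_{j+1}^*+e_{j+1}e_j^*,\qquad G_{j+3}=ie_je_{j+1}^*-ie_{j+1}e_j^*,$$
and let $C_s=e_se_s^*+\eps(G_s-G_{s-1})$. Then $W(C_1,\dots,C_5)$ is not star-shaped for
small $\eps>0$.
\end{example}

Indeed, we again have $\sum_s C_s=I$. Let $\{j,j'\}$ be one of the pairs $\{0,1\}$,
$\{2,3\}$, $\{4,5\}$, in either order. Then $C_je_j=e_j$, $C_{j'}e_j=0$, and
$e_j^*C_se_j=0$ for $s\ne j$. Also $I-C_j\ge\frac12(I-e_je_j^*)$ for small $\eps$.
If $\ba$ is a star center of $W(C_0,\dots,C_5)$, Proposition \ref{tangent} with $U=e_j$
gives a vector $h=O(1)$. As before, every $e_j^*G_sh$ is purely imaginary, and this forces
$e_{j'}^*h=0$. Hence $a_{j'}=h^*C_{j'}h=O(\eps)$ for every $j'$, which contradicts
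$\sum_s a_s=1$. \qed

\noindent{\it Proof of Theorem \ref{main}.}
The upper bound in (\ref{bounds}) is Corollary \ref{upper}, and the lower bound is
Example \ref{ex}. Now let $k=1$ and $m\ge5$. Examples \ref{ex} and \ref{ex5} have dimension
$(m+1)(\lfloor m/2\rfloor-1)$, so $s(m,1)$ is at least the number $N$ on the right side of
(\ref{exact}). For even $m$, Corollary \ref{upper} gives $s(m,1)\le N$.
For $m=2\nu+1$ we have $N\ge m$. If $\dim\cH\ge N$, choose a subspace $\cF$ of dimension $N$.
By Proposition \ref{helly} (b), there is a point in $\Omega_\nu(\bA_\cF)$.
Theorem \ref{odd}, applied to the finite dimensional subspaces containing $\cF$, shows that
it is a star center of $W(\bA)$. \qed

In Examples \ref{ex} and \ref{ex5} the dimension has the form $(m+1)r$, so that
$\Omega_r\ne\emptyset$ by Proposition \ref{helly} (b). Hence, for $m\ge6$, the index
$\hat k$ in Theorem \ref{center} cannot be lowered by $3k-1$. For $k=1$ and $m\ge5$, the
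index $\lfloor m/2\rfloor$ given by Theorems \ref{center} and \ref{odd} is optimal.

The classical convexity theorems and the Pauli matrices give $s(1,1)=s(2,1)=1$ and
$s(3,1)=3$. So the only undetermined value of $s(m,1)$ is $s(4,1)$, which is at most $6$.
For $k\ge2$, the two sides of (\ref{bounds}) differ by at most $(3k-2)(m+1)+1$, and it
would be interesting to close this gap.

\begin{thebibliography}{WW}

\bibitem{AL} A. Agrachev and A. Lerario, Systems of quadratic inequalities,
Proc. London Math. Soc. 105 (2012), 622--660.

\bibitem{AP} Y.H. Au-Yeung and Y.T. Poon, A remark on the convexity and positive
definiteness concerning Hermitian matrices, Southeast Asian Bull. Math. 3 (1979), 85--92.

\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du
probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es,
Ann. Inst. Fourier 19 (1969), 277--304.

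\bibitem{Br} G.E. Bredon, Sheaf Theory, 2nd ed., Springer, New York, 1997.

\bibitem{KL} E. Knill and R. Laflamme, Theory of quantum error-correcting codes,
Phys. Rev. A 55 (1997), 900--911.

\bibitem{KLV} E. Knill, R. Laflamme, and L. Viola, Theory of quantum error correction for
general noise, Phys. Rev. Lett. 84 (2000), 2525--2528.

\bibitem{LLPS} P.S. Lau, C.K. Li, Y.T. Poon, and N.S. Sze, Convexity and star-shapedness of
matricial range, J. Funct. Anal. 275 (2018), 2497--2515.

\bibitem{LP} C.K. Li and Y.T. Poon, Quantum error correction and generalized numerical
ranges, arXiv:0812.4772. Published as: Generalized numerical ranges and quantum error
correction, J. Operator Theory 66 (2011), 335--351. Result numbers refer to the arXiv version.

\bibitem{LPS} C.K. Li, Y.T. Poon, and N.S. Sze, Condition for the higher rank numerical
range to be non-empty, Linear and Multilinear Algebra 57 (2009), 365--368.

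\bibitem{LS} C.K. Li and N.S. Sze, Canonical forms, higher rank numerical ranges, totally
isotropic subspaces, and matrix equations, Proc. Amer. Math. Soc. 136 (2008), 3013--3023.

\bibitem{Liu} B. Liu, Rank-two scalar compressions and the dimension threshold for a
correctable qubit, arXiv:2612.14414.

\bibitem{We} N. Weaver, The ``quantum'' Tur\'an problem for operator systems,
Pacific J. Math. 301 (2019), 335--349.

\bibitem{Z} Y. Zhang, Scalar compressions and asymptotically optimal tough error models,
preprint, version 2.0, November 2026.

\end{thebibliography}
\end{document}
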